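\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rpt}{{\mathbb {RP}}^3}
\newcommand{\cpkk}{{\overline {{\mathbb C}{\mathbb P}}}^2}
\newcommand{\s}{\mathfrak s}
\newcommand{\B}{\mathcal B}

\DeclareMathOperator{\sw}{sw}

\begin{document}

\title[Irreducible four-manifolds with negative $c_1^2$]{Irreducible four-manifolds with nontrivial Seiberg-Witten invariants and negative $c_1^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed irreducible smooth four-manifolds that have nontrivial
Seiberg-Witten invariants and satisfy $c_1^2=2\chi+3\sigma<0$. The values
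$-1$ and $-2$ occur with fundamental group $\Z/2\Z\times\Z/2\Z$, and every
negative value occurs with a virtually free fundamental group. In each case
we find infinitely many such smooth structures on one topological manifold.
The main building block is a definite four-manifold obtained from a free
involution and an equivariant torus surgery.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

One of the basic boundaries in the geography of four-manifolds is the line
$c_1^2=0$, where $c_1^2=2\chi+3\sigma$. By the theorems of Taubes
\cite{Taubes} and Liu \cite{Liu}, a minimal symplectic four-manifold has
$c_1^2\geq 0$ unless it is ruled over a surface of genus at least two. The
smooth counterpart of a minimal symplectic four-manifold is an irreducible
four-manifold with nontrivial Seiberg-Witten invariants, and it is natural
to ask whether the inequality survives in this larger class. Stern
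\cite[Problem~5]{Stern} asked for simply connected irreducible manifolds
below the line. Baykur, Stipsicz and Szab\'o \cite{BSS} recently pointed
out that no irreducible example with nontrivial invariants was known. We
show that such examples exist, and that their fundamental group can be
finite.

Here a closed smooth four-manifold is called \emph{irreducible} if each of
its smooth connected sum decompositions has a summand homeomorphic to
$S^4$. When $b_2^+=1$, we call the Seiberg-Witten invariant of a spin$^c$
structure nontrivial only if it is nonzero in both chambers. This excludes
ruled surfaces, and all other manifolds of positive scalar curvature.

\begin{thm}\label{thm:main}
Let $p\geq 2$ be even, and let $n\geq 1$ and $c<0$ be integers, with
$n\geq 4$ if $c$ is odd. There are infinitely many closed, oriented,
irreducible smooth four-manifolds with nontrivial Seiberg-Witten invariants
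and with
\[
b_1=0,\qquad b_2^+=2n-1,\qquad c_1^2=c,
\]
which are all homeomorphic and pairwise non-diffeomorphic. Their
fundamental group is the free product of $\lceil |c|/2\rceil$ copies of
$\Z/p\Z\times\Z/2\Z$. In particular, it is finite for $c=-1$ and $c=-2$.
\end{thm}

The basic classes of these manifolds look exactly like those of a blow-up;
see Proposition~\ref{prop:basic}. Nevertheless, nothing can be blown down.

\begin{cor}\label{cor:main}
The manifolds of Theorem~\ref{thm:main} contain no smoothly embedded sphere
of self-intersection $-1$, and they admit no symplectic structure
compatible with their orientation.
\end{cor}

\begin{proof}
An embedded $(-1)$-sphere would give a decomposition $X=X'\#\cpkk$. Since
$\pi_1(X')\cong\pi_1(X)$ is nontrivial, neither summand would be
homeomorphic to $S^4$. It follows that a symplectic structure on $X$ would
be minimal. As $c_1^2(X)<0$, the results of \cite{Taubes,Liu} would then
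force $X$ to be ruled over a surface of genus at least two, which
contradicts $b_1(X)=0$.
\end{proof}

The closest earlier construction is that of Kotschick, Morgan and Taubes
\cite{KMT}, who observed that connected sum with a negative definite
manifold with $b_1=0$ keeps the Seiberg-Witten invariants nontrivial,
whatever its fundamental group. Such a sum can have negative $c_1^2$, but
it is reducible by construction. We attach a definite manifold along
$\rpt$ instead of $S^3$, by removing the neighborhood of a $(-2)$-sphere
from each side. (The same gluing, for two $K3$ surfaces, is discussed in
\cite{Stern}.) The definite manifold is chosen so that none of its classes
of odd square is spherical. The Seiberg-Witten invariants of the result
single out the only classes that could split off in a connected sum, and
the fundamental group prevents them from doing so.

The definite piece resembles the construction of \cite{BSS}: two copies
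of a fibration over the disk are glued by a free involution of the
boundary, and the fundamental group is adjusted by surgery along a torus
which is preserved setwise by a free action upstairs. The torus surgery of
\cite{BSS} suggested the extension to $p>2$. Definite quotients of
free actions have been a source of exotic structures since \cite{LLP}; see
also \cite{SS,finitecyclic,HNP}. For $p=2$ our piece is a quotient of the
$K3$ surface by $\Z/2\Z\times\Z/2\Z$, as is Hitchin's manifold
\cite{Hitchin}, which was used for other purposes in \cite{AB,HNP}.

Section~\ref{sec:first} describes the definite piece and the simplest
example. In Section~\ref{sec:infinite} we iterate the construction,
determine which homology classes are spherical, and set up the infinite
families. The Seiberg-Witten invariants are computed in
Section~\ref{sec:SW}, where we prove irreducibility and
Theorem~\ref{thm:main}. Our method needs a nontrivial fundamental group,
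and it does not address the simply connected case; we return to this in
Section~\ref{sec:final}.

\section{A simple example with $c_1^2=-2$}
\label{sec:first}

Homology has integer coefficients unless indicated otherwise. We write
$L(X)$ for the lattice $H_2(X)/\mathrm{Tors}$, and $\nu S$ for a tubular
neighborhood of a surface $S$. The \emph{Hopf homomorphism}
\[
h\colon H_2(X)\to H_2(\pi_1(X))
\]
is induced by the classifying map of the universal cover. By Hopf's
theorem it is onto, and its kernel consists of the spherical classes.

Let $T^2=\R^2/\Z^2$, let $D^2\subset\C$ be the unit disk, and let $V$ be
the minimal resolution of the quotient of $T^2\times D^2$ by the involution
\[
\kappa(x,y,z)=(-x,-y,-z).
\]
The function $z^2$ defines an elliptic fibration $V\to D^2$ with one
singular fiber, of type $I_0^*$. This fiber consists of five
$(-2)$-spheres: the four disjoint exceptional spheres $S_1,\ldots,S_4$, and
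a sphere $C$ which meets each $S_i$ transversely in one point.

On $T^2\times S^1$ consider the map
\[
g(x,y,z)=(x+\tfrac12,\,-y,\,z).
\]
It is an involution commuting with $\kappa$. Neither $g$ nor $g\kappa$ has
a fixed point, since $g$ moves $x$ and $g\kappa$ moves $z$. Hence $g$
descends to a free, orientation-reversing involution of $\partial V$. It
maps each fiber to itself, reversing its orientation.

Next we perform a torus surgery of multiplicity $p\geq 1$ along a regular
fiber of $V$. Reparametrize the interior of the base so that this fiber
lies over $0$, and replace a fibered neighborhood of it by the quotient of
$T^2\times D^2$ by the free $\Z/p\Z$-action generated by
\begin{equation}\label{eq:action}
(x,y,w)\mapsto (x+\tfrac1p,\,y,\,e^{2\pi i/p}w).
\end{equation}
This quotient maps to the disk by $w^p$. Over the boundary circle it is a
principal $T^2$-bundle, hence a trivial one, and we glue it in fiberwise.
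Call the result $V_p$. It has the same boundary as $V$, and it still
contains the spheres $S_1,\ldots,S_4$ and $C$.

\begin{defn}\label{def:H}
Let $H_p$ be the closed four-manifold obtained from $V_p$ by identifying
$q$ with $g(q)$ for every $q\in\partial V_p$, and let
$G_p=\Z/p\Z\times\Z/2\Z$.
\end{defn}

\begin{prop}\label{prop:cover}
The orientation of $V_p$ extends to $H_p$. The universal cover of $H_p$ is
the elliptic surface $E(p)$, and $\pi_1(H_p)\cong G_p$.
\end{prop}

\begin{proof}
Away from the multiple fiber, pull back the fibration on $V_p$ by the map
$w\mapsto w^p$ of the disk. Filling in the copy of $T^2\times D^2$ from
\eqref{eq:action}, we obtain an unbranched $p$-fold cyclic cover
$U\to V_p$. The manifold $U$ has an elliptic fibration over the $w$-disk
with $p$ fibers of type $I_0^*$ and no multiple fiber. The deck group
preserves the torus over $w=0$ setwise and acts on it by translations.

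Since $g$ covers the identity of the base circle, it pulls back to a free,
orientation-reversing involution $\tilde g$ of $\partial U$, which
preserves $w$ and commutes with the deck group. Form the oriented manifold
\[
E=U\cup_{\tilde g}U .
\]
Exchanging the two copies of $U$ is an orientation-preserving involution
of $E$, which restricts to $\tilde g$ on $\partial U$. Together with the
deck group it generates an action of $G_p$ with quotient $H_p$. This action
is free. Indeed, the deck group acts freely, and an element exchanging the
two sides can only have fixed points on $\partial U$. There it either
rotates $w$ nontrivially or equals $\tilde g$.

The two fibrations fit together to a map $E\to S^2$. On the second copy of
$U$ we reverse the orientations of both the base and the fibers. This does
not change the orientation of $U$, and it makes the fiber orientations
agree along $\partial U$. After perturbing each $I_0^*$ fiber into six
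nodal fibers, we get a relatively minimal genus-one Lefschetz fibration
over $S^2$ with $12p$ critical points. By the classification of Kas and
Moishezon \cite[Section~8.1]{GS}, its total space is diffeomorphic to
$E(p)$, which is simply connected.
\end{proof}

\begin{lem}\label{lem:lattice}
We have $\chi(H_p)=6$ and $\sigma(H_p)=-4$. The lattice $L(H_p)$ has a
basis $u_1,\ldots,u_4$ with $u_i\cdot u_k=-\delta_{ik}$, in which two of
the spheres $S_i$, suitably oriented, represent
\[
[S']=u_1-u_2\qquad\text{and}\qquad [S'']=u_1+u_2 .
\]
\end{lem}

\begin{proof}
The characteristic numbers are those of $E(p)$, namely $12p$ and $-8p$,
divided by $|G_p|=2p$. As $b_1(H_p)=0$, the lattice is negative definite
and unimodular of rank four, so it is diagonal. A class of square $-2$ has
the form $\pm u_i\pm u_k$, and two orthogonal such classes have equal or
disjoint supports. Among the four disjoint spheres $S_i$, two therefore
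have the same support, and we label the basis accordingly.
\end{proof}

From now on $p$ is even. By the K\"unneth formula, $H_2(G_p)\cong\Z/2\Z$.

\begin{lem}\label{lem:hopf}
The Hopf homomorphism of $H_p$ is given by
$h(\alpha)=\alpha\cdot\alpha \pmod 2$.
\end{lem}

\begin{proof}
If $h(\alpha)=0$, then $\alpha$ is spherical, so it is the image of a class
in the universal cover. Since $E(p)$ is spin for even $p$, we get
$\langle w_2(H_p),\alpha\rangle=0$, that is, $\alpha\cdot\alpha$ is even.
Thus the nonzero homomorphism $\alpha\mapsto\alpha\cdot\alpha \pmod 2$
factors through $h$, whose target is $\Z/2\Z$.
\end{proof}

Set
\[
P=H_p\setminus\operatorname{int}\nu S',\qquad
W=P\setminus\operatorname{int}\nu S''.
\]
The boundary of the neighborhood of a $(-2)$-sphere is $\rpt$, and its
fundamental group is generated by a meridian of the sphere. We will use two
properties of $W$. First, $C\cap W$ is an annulus joining the meridians of
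$S'$ and $S''$. Second, $u_3$ and $u_4$ are orthogonal to $S'$ and $S''$,
so they are represented by closed surfaces in $W$.

\begin{defn}\label{def:plus}
Let $X$ be a closed oriented four-manifold, and let $S\subset X$ be a
smoothly embedded $(-2)$-sphere. Using an orientation-reversing
diffeomorphism of $\rpt$, form the oriented manifold
\[
X^+=(X\setminus\operatorname{int}\nu S)\cup_{\rpt}P .
\]
We write $S^+\subset X^+$ for the $(-2)$-sphere $S''\subset P$.
\end{defn}

The rational homology $H_2(P;\Q)$ has the orthogonal basis
$[S''],u_3,u_4$. Identifying $[S^+]$ with $[S]$, we get an orthogonal
decomposition
\begin{equation}\label{eq:split}
H_2(X^+;\Q)=H_2(X;\Q)\oplus\Q u_3\oplus\Q u_4 .
\end{equation}
Since $b_1(P)=0$, this also gives the characteristic numbers.

\begin{lem}\label{lem:char}
The manifolds $X^+$ and $X$ have the same $b_1$ and $b_2^+$, while
$b_2^-(X^+)=b_2^-(X)+2$. In particular, $c_1^2(X^+)=c_1^2(X)-2$. \qed
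\end{lem}

\begin{prop}\label{prop:pi}
Suppose that the meridian of $S$ is nullhomotopic in $X\setminus S$. Then
$\pi_1(X^+)\cong\pi_1(X)*G_p$, where the second factor is the image of
$\pi_1(W)$, and the meridian of $S^+$ is nullhomotopic in
$X^+\setminus S^+$.
\end{prop}

\begin{proof}
Let $\mu'$ and $\mu''$ be the meridians of $S'$ and $S''$. The hypothesis
gives $\pi_1(X\setminus S)\cong\pi_1(X)$, and it shows that $\mu'$ bounds a
singular disk in $X\setminus\operatorname{int}\nu S$. By the Seifert-Van
Kampen theorem,
\[
\pi_1(X^+\setminus S^+)\cong
\pi_1(X)*\bigl(\pi_1(W)/\langle\!\langle\mu'\rangle\!\rangle\bigr).
\]
The annulus $C\cap W$ shows that $\mu''$ is conjugate to $(\mu')^{\pm1}$
in $\pi_1(W)$. Hence $\mu''$ is trivial in this group, and the second
factor is
$\pi_1(W)/\langle\!\langle\mu',\mu''\rangle\!\rangle=\pi_1(H_p)$.
Gluing back $\nu S^+$ adds no further relation.
\end{proof}

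For the simplest example take $p=2$, let $X$ be the $K3$ surface, and let
$S$ be a section of an elliptic fibration on $X$. Then
\[
\pi_1(X^+)\cong\Z/2\Z\times\Z/2\Z,\qquad \chi(X^+)=26,\qquad
\sigma(X^+)=-18,
\]
so $c_1^2(X^+)=-2$. Propositions~\ref{prop:basic} and~\ref{prop:irred}
will show that the basic classes of $X^+$ are $\pm u_3\pm u_4$, just as for
$K3\#2\cpkk$, and that $X^+$ is irreducible.

\section{Infinite families of examples}
\label{sec:infinite}

Since $X^+$ again contains a $(-2)$-sphere, the construction can be
repeated. Suppose that $X$ and $A=X\setminus\operatorname{int}\nu S$ are
simply connected, and let $(X^{(j)},S^{(j)})$ be the result of applying
Definition~\ref{def:plus} $j\geq 1$ times. Then
\[
X^{(j)}=A\cup_{Y_0}W_1\cup_{Y_1}\cdots\cup_{Y_{j-1}}W_j
\cup_{Y_j}\nu S^{(j)},
\]
where each $W_i$ is a copy of $W$ and each $Y_i$ is a copy of $\rpt$. Let
$e_{2i-1},e_{2i}\in H_2(X^{(j)})$ be the copies of $u_3,u_4$ in $W_i$.
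Equation~\eqref{eq:split} gives an orthogonal decomposition
\begin{equation}\label{eq:splitj}
H_2(X^{(j)};\Q)=H_2(X;\Q)\oplus\Q e_1\oplus\cdots\oplus\Q e_{2j},
\qquad e_k\cdot e_k=-1 .
\end{equation}
By Proposition~\ref{prop:pi},
\[
\pi_1(X^{(j)})=\Gamma_1*\cdots*\Gamma_j,
\]
where $\Gamma_i\cong G_p$ is the image of $\pi_1(W_i)$. The second homology
of this group is $\bigoplus_i H_2(\Gamma_i)\cong(\Z/2\Z)^j$. We write
$h=(h_1,\ldots,h_j)$ for the Hopf homomorphism of $X^{(j)}$.

\begin{prop}\label{prop:hopf}
For all $\alpha\in H_2(X^{(j)})$ and $1\leq i\leq j$,
\[
h_i(\alpha)=\alpha\cdot\bigl([S^{(j)}]+e_{2i-1}+e_{2i}\bigr)\pmod 2 .
\]
\end{prop}

\begin{proof}
The neighborhoods $\nu S'$ and $\nu S''$ are disjoint and simply connected,
so we may choose a classifying map $f\colon H_p\to K(G_p,1)$ sending both
of them to the base point. Define $f_i\colon X^{(j)}\to K(G_p,1)$ to be $f$
on $W_i$ and constant elsewhere. It induces an isomorphism on $\Gamma_i$
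and kills the other free factors. Thus $h_i=(f_i)_*$ on second homology.

The class $\alpha$ determines an element of
\[
H_2(W_i,\partial W_i)\cong H_2(H_p,\nu S'\cup\nu S''),
\]
which lifts to some $\alpha_i\in H_2(H_p)$ because
$H_1(\nu S'\cup\nu S'')=0$. We have $(f_i)_*\alpha=f_*\alpha_i$. The class
$u_1+u_2+u_3+u_4$ is characteristic, so Lemma~\ref{lem:hopf} gives
\[
h_i(\alpha)\equiv\alpha_i\cdot\alpha_i
\equiv\alpha_i\cdot([S'']+u_3+u_4)
\equiv\alpha_i\cdot[S'']+\alpha\cdot(e_{2i-1}+e_{2i})\pmod 2 .
\]

It remains to compare $\alpha_i\cdot[S'']$ with $\alpha\cdot[S^{(j)}]$.
Let $\beta_k\in H_1(Y_k)=\Z/2\Z$ be the class of the intersection of $Y_k$
with a surface representing $\alpha$. For the neighborhood $N$ of a
$(-2)$-sphere, the boundary map $H_2(N,\partial N)\to H_1(\partial N)$ is
the mod $2$ intersection number with the sphere. Therefore
\[
\beta_{i-1}\equiv\alpha_i\cdot[S'],\qquad
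\beta_i\equiv\alpha_i\cdot[S''],\qquad
\beta_j\equiv\alpha\cdot[S^{(j)}]\pmod 2 .
\]
As $[S'']-[S']=2u_2$ in $L(H_p)$, we get $\beta_{i-1}=\beta_i$ for every
$i$. Hence $\alpha_i\cdot[S'']\equiv\beta_j$, as required.
\end{proof}

\begin{cor}\label{cor:hopf}
The Hopf homomorphism of $X^{(j)}$ vanishes on torsion classes, and
$h(e_k)\neq0$ for every $k$. Moreover, there is a class $\xi$ orthogonal to
all the $e_k$ with $h(\xi)=(1,\ldots,1)$.
\end{cor}

\begin{proof}
The first two claims are immediate from Proposition~\ref{prop:hopf}. The
meridian of $S^{(j)}$ is nullhomotopic in the complement, so some class
$\xi$ satisfies $\xi\cdot[S^{(j)}]=1$. Adding multiples of the $e_k$, which
are orthogonal to $S^{(j)}$, we can arrange that $\xi\cdot e_k=0$ for all
$k$.
\end{proof}

We now choose the manifolds $X$ to which the construction will be applied.
Let $Z$ be a closed oriented four-manifold with $b_1(Z)=0$ and
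$b_2^+(Z)\geq1$. For a spin$^c$ structure $\s$ on $Z$, let
\[
d(\s)=\tfrac14\bigl(c_1(\s)^2-2\chi(Z)-3\sigma(Z)\bigr)
\]
be the formal dimension of the moduli space, and set
\[
\sw_Z(\s)=
\begin{cases}
|SW_Z(\s)| & \text{if } b_2^+(Z)>1,\\
\min\{|SW^+_Z(\s)|,\,|SW^-_Z(\s)|\} & \text{if } b_2^+(Z)=1.
\end{cases}
\]
Here $SW^\pm_Z$ are the invariants of the two chambers. The function
$\sw_Z$ is invariant under orientation-preserving diffeomorphisms, and it
vanishes when $d(\s)<0$. We call $\s$ \emph{basic} if $\sw_Z(\s)\neq0$, and
we let $\B(Z)\subset H_2(Z;\Q)$ be the set of Poincar\'e duals of the first
Chern classes of basic spin$^c$ structures. We say that $Z$ has
\emph{simple type} if $d(\s)=0$ for every basic $\s$.

\begin{defn}\label{def:admissible}
A pair $(X,S)$ as in Definition~\ref{def:plus}, with $b_2^+(X)\geq1$, is
\emph{admissible} if the following conditions hold.
\begin{enumerate}
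\item $X$ and $X\setminus S$ are simply connected.
\item $X$ has simple type, and $\B(X)$ is finite and nonempty.
\item Every $K\in\B(X)$ satisfies $K\cdot[S]=0$.
\item No two elements of $\B(X)$ differ by a class of square $-4$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:inputs}
Let $\delta=0$ and $n\geq1$, or let $\delta=1$ and $n\geq4$. There are
admissible pairs $(X_m,S)$, $m\geq2$, with
\[
b_2^+(X_m)=2n-1,\qquad c_1^2(X_m)=\delta,\qquad
\max\sw_{X_m}\geq m-1 .
\]
Any two of the $X_m$ are related by a homeomorphism which is the identity
on $\nu S$.
\end{prop}

\begin{proof}
We use the knot surgery of Fintushel and Stern \cite{FSknots} with the
twist knots $J_m$, whose Alexander polynomials are
$\Delta_m(t)=mt-(2m-1)+mt^{-1}$. The complement of the nucleus $N(n)$ in
$E(n)$ is the Milnor fiber of the $(2,3,6n-1)$ singularity. It contains the
negative $E_8$ plumbing, and for $n\geq2$ it also contains two disjoint
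copies of the nucleus $N(2)$; see \cite{GM} and \cite[Section~3.1]{GS}.

Suppose that $\delta=0$. Let $X_m$ be the result of knot surgery with $J_m$
along a fiber $F\subset N(n)$, and let $S$ be one of the spheres of the
$E_8$ plumbing. The manifold $X_m$ is simply connected, and a neighboring
sphere of the plumbing kills the meridian of $S$. For $n\geq2$ the
Seiberg-Witten series of $X_m$ is, up to sign,
\[
(t-t^{-1})^{n-2}\Delta_m(t^2),\qquad t=\exp [F],
\]
by \cite{FSknots}. For $n=1$, the small perturbation invariant has absolute
value $m$ on $\pm[F]$ and vanishes on all other classes; see \cite{Szabo}
and \cite[Lemma~5.1]{FSdouble}. The invariants of the two chambers differ
by at most one, so in this case $\B(X_m)=\{\pm[F]\}$ and
$\sw_{X_m}(\pm[F])\geq m-1$. For every $n$, then, the basic classes are
multiples of $[F]$. Since $[F]^2=[F]\cdot[S]=0$, the pair is admissible.

Suppose that $\delta=1$. Rationally blow down the $(-4)$-section in
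$N(4)\subset E(4)$. By \cite{FSrational}, the result is simply connected,
has $b_2^+=7$ and $c_1^2=1$, and has exactly two basic classes $\pm K$,
with $K^2=1$ and invariants $\pm1$. It still contains the two copies of
$N(2)$, and $K$ vanishes on both. Let $S$ be the section of one copy; its
meridian is killed by the cusp fiber. Let $T$ be a regular fiber of the
other copy. Take the fiber sum with $E(n-4)$ along $T$ if $n>4$, and then
perform knot surgery with $J_m$ along a parallel copy of $T$. The resulting
manifold $X_m$ is simply connected. By the fiber sum and knot surgery
formulas in \cite{FSknots}, its Seiberg-Witten series is, up to sign,
\[
(e^K+e^{-K})(t-t^{-1})^{n-4}\Delta_m(t^2),\qquad t=\exp[T].
\]
All basic classes have the form $\pm K+a[T]$. They have square $1$ and are
orthogonal to $S$, and their differences have square $0$ or $4$. So this
pair is admissible as well.

In both cases the knot surgery takes place in a simply connected
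codimension zero submanifold $N$ which is disjoint from $\nu S$ and bounded
by an integral homology sphere. Namely, $N$ is $N(n)$ in the first case,
and it is $N(2)$, fiber summed with $E(n-4)$ if $n>4$, in the second. The
surgery torus has simply connected complement in $N$. The surgered manifold
is therefore simply connected, and it has the same boundary and
intersection form as $N$. By \cite{Freedman,Boyer}, the identity of the
boundary extends to a homeomorphism with $N$. This proves the last claim.
\end{proof}

\begin{cor}\label{cor:homeo}
For fixed $\delta$, $n$, $p$ and $j$, the manifolds $X_m^{(j)}$, $m\geq2$,
are all homeomorphic. \qed
\end{cor}

\section{Seiberg-Witten invariants and irreducibility}
\label{sec:SW}

We need one gluing theorem, the common generalization of the blow-up and
rational blow-down formulas. See \cite{Froyshov} and
\cite[Theorem~1]{Mich}, as well as \cite[Theorem~3.1]{Baraglia}. When
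$b_2^+=1$ the invariants agree up to sign in each chamber, so the statement
below applies in that case too.

\begin{thm}\label{thm:gluing}
Let $Y$ be $S^3$ or $\rpt$, and let $Z=A\cup_YQ$ and $Z'=A\cup_YQ'$ be
closed oriented four-manifolds with $b_1=0$. Suppose that $b_2^+(A)\geq1$
and $b_2^+(Q)=b_2^+(Q')=0$. If spin$^c$ structures $\s$ on $Z$ and $\s'$ on
$Z'$ agree on $A$, and if $d(\s)\geq0$ and $d(\s')\geq0$, then
$\sw_Z(\s)=\sw_{Z'}(\s')$.
\end{thm}

\begin{prop}\label{prop:basic}
If $(X,S)$ is admissible, then $X^{(j)}$ has simple type,
$\max\sw_{X^{(j)}}=\max\sw_X$, and, in the
decomposition~\eqref{eq:splitj},
\[
\B(X^{(j)})=\{K\pm e_1\pm\cdots\pm e_{2j}\mid K\in\B(X)\},
\]
where all choices of signs occur.
\end{prop}

\begin{proof}
We treat a single step $X\mapsto X^+$, assuming only that $b_1(X)=0$, that
$X$ has simple type, and that its basic classes are orthogonal to $S$. The
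answer will show that $(X^+,S^+)$ has the same three properties, so the
proposition follows by induction.

Put $A=X\setminus\operatorname{int}\nu S$. The manifolds $\nu S$ and $P$
are two negative definite fillings of the same oriented $\rpt$. For a
spin$^c$ structure on a filling $Q$, set $\theta=c_1^2-\sigma(Q)\in\Q$. The
residue of $\theta$ modulo $8$ depends only on the restriction to the
boundary, since $c_1^2\equiv\sigma\pmod 8$ on closed manifolds.

On $\nu S$ the first Chern classes are dual to $b[S]$ with $b\in\Z$, and
\[
\theta=1-2b^2 .
\]
This is $1$ or $-1$ modulo $8$ according as $b$ is even or odd. Hence both
spin$^c$ structures on $\rpt$ extend over $\nu S$, and the residue of
$\theta$ distinguishes them.

In particular, every spin$^c$ structure on $P$ extends to $H_p$. The first
Chern class of an extension is rationally dual to $\sum a_iu_i$ with all
$a_i$ odd, and every such vector occurs. Its restriction to $P$ is dual to
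\[
a[S'']+a_3u_3+a_4u_4,\qquad a=\tfrac12(a_1+a_2),
\]
so that
\[
\theta=3-2a^2-a_3^2-a_4^2 .
\]
This is $1$ or $-1$ modulo $8$ according as $a$ is even or odd. We conclude
that spin$^c$ structures on $P$ and $\nu S$ agree on the boundary exactly
when $a\equiv b\pmod 2$.

Let $\s$ be a spin$^c$ structure on $X^+$. Extend $\s|_A$ to a spin$^c$
structure $\s_0$ on $X$, with $b\in\{0,1\}$ and $b\equiv a\pmod 2$. The
manifolds $X$ and $X^+$ have the same value of $\chi+\sigma$, and therefore
\begin{equation}\label{eq:dim}
4\bigl(d(\s)-d(\s_0)\bigr)=(2-a_3^2-a_4^2)+2(b^2-a^2)\leq0 .
\end{equation}
If $\s$ is basic, then $d(\s_0)\geq d(\s)\geq0$, and
Theorem~\ref{thm:gluing} gives $\sw_X(\s_0)=\sw_{X^+}(\s)$. Thus $\s_0$ is
basic, and our assumptions give $b=0$ and $d(\s_0)=0$. Now \eqref{eq:dim}
forces $d(\s)=0$, $a=0$ and $a_3,a_4\in\{\pm1\}$.

Conversely, let $\s_0$ be basic on $X$, so that $b=0$. For any choice of
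$a_3,a_4\in\{\pm1\}$ we can extend $\s_0|_A$ over $P$ with $a=0$. The
extension $\s$ has $d(\s)=0$ by \eqref{eq:dim}, so
$\sw_{X^+}(\s)=\sw_X(\s_0)$. Hence
$\B(X^+)=\{K\pm u_3\pm u_4\mid K\in\B(X)\}$, and the nonzero values of
$\sw$ are unchanged.
\end{proof}

The next lemma identifies the classes that a definite summand could carry.

\begin{lem}\label{lem:summand}
Let $(X,S)$ be admissible, and suppose that $X^{(j)}=Z_1\# Z_2$ with
$b_2^+(Z_2)=0$. Then the sublattice $L(Z_2)\subset L(X^{(j)})$ is spanned
by a subset of $\{e_1,\ldots,e_{2j}\}$.
\end{lem}

\begin{proof}
Both summands have $b_1=0$. By Donaldson's theorem \cite{Donaldson}, which
holds for any fundamental group, $L(Z_2)$ has an orthogonal basis of
classes of square $-1$. Call a spin$^c$ structure $\s_2$ on $Z_2$
\emph{short} if all coordinates of $c_1(\s_2)$ in this basis are $\pm1$.
Every choice of signs is realized. For any $\s_1$ on $Z_1$ we have
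$d(\s_1\#\s_2)\leq d(\s_1)$, with equality exactly when $\s_2$ is short.

Suppose that $\s_1\#\s_2$ is basic. By Theorem~\ref{thm:gluing}, $\s_1$ is
basic on $Z_1$, and $\s_1\#\s_2'$ is basic for every short $\s_2'$. Since
$X^{(j)}$ has simple type, $d(\s_1)=0$, and so $\s_2$ is short. It follows
that every element $y$ of our basis satisfies
\begin{equation}\label{eq:flip}
M\cdot y=\pm1\quad\text{and}\quad M+2(M\cdot y)y\in\B(X^{(j)})
\qquad\text{for all } M\in\B(X^{(j)}).
\end{equation}

Using \eqref{eq:splitj}, write $y=y_0+\sum_k r_ke_k$, where
$y_0\in H_2(X;\Q)$ and $r_k=-y\cdot e_k\in\Z$. For
$M=K+\sum_k\varepsilon_ke_k$ we have
\[
M\cdot y=K\cdot y_0-\sum_k\varepsilon_kr_k .
\]
This equals $\pm1$ for all signs $\varepsilon_k$, so $\sum_k|r_k|\leq1$.

If all the $r_k$ vanish, then \eqref{eq:flip} gives two elements of $\B(X)$
differing by $2y$, a class of square $-4$. This contradicts admissibility.
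Hence $r_k=\pm1$ for exactly one $k$. For any $K\in\B(X)$, changing
$\varepsilon_k$ changes $M\cdot y$, so we can choose the signs to make
$M\cdot y=1$. Then \eqref{eq:flip} shows that $K+2y_0\in\B(X)$. Since
$\B(X)$ is finite and nonempty, we get $y_0=0$ and $y=\pm e_k$.
\end{proof}

\begin{prop}\label{prop:irred}
If $(X,S)$ is admissible, then $X^{(j)}$ is irreducible for every $j\geq1$.
\end{prop}

\begin{proof}
Let $X^{(j)}=Z_1\# Z_2$. The Seiberg-Witten invariants of a connected sum
vanish if both summands have $b_2^+>0$. By Proposition~\ref{prop:basic} we
may therefore assume that $b_2^+(Z_2)=0$. With $\pi=\pi_1(X^{(j)})$, we
have $\pi=\pi_1(Z_1)*\pi_1(Z_2)$, and the Hopf homomorphism respects the
decompositions
\[
H_2(X^{(j)})=H_2(Z_1)\oplus H_2(Z_2),\qquad
H_2(\pi)=H_2(\pi_1(Z_1))\oplus H_2(\pi_1(Z_2)).
\]

We first show that $Z_2$ is simply connected. A finite subgroup of a free
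product is conjugate into one of the factors. Let $I$ be the set of those
$i$ for which $\Gamma_i$ is conjugate into $\pi_1(Z_2)$; the remaining
$\Gamma_i$ are conjugate into $\pi_1(Z_1)$. The generators
$\gamma_i\in H_2(\Gamma_i)$ form a basis of $H_2(\pi)$ over $\Z/2\Z$.
Conjugation acts trivially on homology, so $\gamma_i$ lies in
$H_2(\pi_1(Z_2))$ for $i\in I$, and in $H_2(\pi_1(Z_1))$ otherwise.

Consider the class $\xi$ of Corollary~\ref{cor:hopf}. It is orthogonal to
all the $e_k$, so by Lemma~\ref{lem:summand} its component in $H_2(Z_2)$ is
torsion. As $h$ vanishes on torsion, the element
$h(\xi)=\gamma_1+\cdots+\gamma_j$ lies in $H_2(\pi_1(Z_1))$. Thus
$\sum_{i\in I}\gamma_i=0$, and $I$ is empty. The projection
$\pi\to\pi_1(Z_2)$ then kills every $\Gamma_i$. These subgroups generate
$\pi$, so $\pi_1(Z_2)$ is trivial.

Consequently $h$ vanishes on $H_2(Z_2)$. On the other hand, no class
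congruent to $\pm e_k$ modulo torsion lies in the kernel of $h$, by
Corollary~\ref{cor:hopf}. Lemma~\ref{lem:summand} now gives $b_2(Z_2)=0$.
Hence $Z_2$ is a homotopy sphere, and it is homeomorphic to $S^4$ by
\cite{Freedman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $j=\lceil|c|/2\rceil$ and $\delta=c+2j\in\{0,1\}$. Take the admissible
pairs $(X_m,S)$ of Proposition~\ref{prop:inputs} for this $\delta$ and the
given $n$. By Lemma~\ref{lem:char} and Proposition~\ref{prop:pi}, the
manifolds $X_m^{(j)}$ have $b_1=0$, $b_2^+=2n-1$ and $c_1^2=c$, and their
fundamental group is the free product of $j$ copies of $G_p$. They are
homeomorphic by Corollary~\ref{cor:homeo}, have nontrivial Seiberg-Witten
invariants by Proposition~\ref{prop:basic}, and are irreducible by
Proposition~\ref{prop:irred}.

Their signature is $c-8n\neq0$, so any diffeomorphism between two of them
preserves orientation, and hence preserves the number $\max\sw$. For
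$X_m^{(j)}$ this number is finite and at least $m-1$. Thus infinitely many
of the $X_m^{(j)}$ are pairwise non-diffeomorphic.
\end{proof}

\section{Closing remarks}
\label{sec:final}

We first note that the Hopf homomorphism alone does not rule out an
exceptional sphere in our examples. Let $X$ be the $K3$ surface, with $S$
in the $E_8$ plumbing. A neighboring sphere of the plumbing and a surface
representing $u_1$ can be cut and glued to give a class
$\xi\in H_2(X^{(1)})$ of square $-2$, which is orthogonal to $e_1$ and
$e_2$ and has odd intersection with $S^{(1)}$. The nucleus, which is
disjoint from the plumbing, contains a class $v$ of square $2$. Then
$\xi+v+e_1$ has square $-1$, and it is spherical by
Proposition~\ref{prop:hopf}. It is the Seiberg-Witten invariants that
prevent this class from being represented by a smoothly embedded sphere.
For $e_1$ and $e_2$ the roles are reversed: the invariants allow them, and
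the fundamental group does not.

Our second remark concerns the limits of the method. The obstruction lives
in $H_2(\pi_1)$, so it disappears for trivial and for cyclic fundamental
groups, and $\Z/2\Z\times\Z/2\Z$ is the smallest group to which it applies.
For odd $p$ the construction still produces manifolds $X^+$ with the same
basic classes, now with fundamental group $\Z/2p\Z$, but we do not know
whether any of these is irreducible. Also, each step of the construction
lowers $c_1^2$ by two at the cost of a new free factor. We therefore leave
open whether an irreducible four-manifold with nontrivial Seiberg-Witten
invariants can have finite fundamental group and $c_1^2\leq-3$, and whether
a simply connected one can have $c_1^2<0$.

\end{document}
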